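\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sss}{\mathfrak s}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cc}{\mathfrak c}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\uJ}{\underline J}
\newcommand{\mI}{\mathsf I}
\newcommand{\mJ}{\mathsf J}
\newcommand{\mL}{\mathsf L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ty}[1]{\textbf{(#1)}}
\newcommand{\tc}[1]{\textbf{(#1$^{\C}$)}}
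\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\claim}[1]{\medskip\noindent\emph{Claim #1.}}
\newcommand{\cpf}{\smallskip\noindent\emph{Proof.} }

\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{notation}[te]{Notation}
\newtheorem{rem}[te]{Remark}
\newtheorem{reminder}[te]{Reminder}

\begin{document}

\begin{center}
{\bf THE SEMI-SIMPLE PART OF THE ALGEBRA OF PARALLEL\\
ENDOMORPHISMS: AN ELEMENTARY PROOF OF BOUBEL'S THEOREM}\medskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Boubel proved that the parallel endomorphisms of an indecomposable pseudo-Riemannian metric form, modulo their radical, one of eight algebras, that all eight occur, and that a generic germ of each type has the largest holonomy group allowed by its type. We give a short proof of the whole statement. A trace argument replaces the Wedderburn--Artin and Skolem--Noether theorems. The implicit function theorem, applied to finitely many cubic equations, replaces Cartan--K\"ahler theory.\medskip

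{\bf M.S.C.\@ 2020:} 53C29, 53B30, 53C26, 16W10.
\end{quote}

This article gives a new proof of the main theorem of \cite{boubel}, Theorem 1.10 there.\medskip

\noindent{\bf Motivation.} That theorem has an algebraic half, a list of eight algebras with involution, and a geometric half, on existence and generic holonomy. In \cite{boubel} the list is reached by splitting a semi-simple algebra into matrix algebras and classifying their involutions. The geometric half costs more. For the three types akin to hyperk\"ahler geometry, existence comes from Cartan's test for an exterior differential system. Genericity needs the prolonged system too, and for this the reader is referred to \cite{bryant87,bryant96}. The other general approaches we know, through involutive structure equations \cite{bryantnotes} or prepotentials on harmonic space \cite{ds}, also solve systems of differential equations so as to describe all analytic germs. But the theorem only depends on the following question:
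\begin{center}
Is every algebraically admissible curvature tensor attained by some germ?
\end{center}
We answer it by a finite dimensional construction. A hyperk\"ahler curvature tensor is a quartic form, hence a sum of fourth powers. We attach one simple pole of a rational curve to each of them, and read the metric off the resulting family of curves. The count of the free functions on which the germs depend (\cite{boubel}, Proposition 2.9) is a separate result, which we neither use nor reprove.\medskip

\noindent{\bf Contents and structure of the article.} Part 1 states the theorem, as Theorem \ref{main}, and proves its algebraic half. Part 2 builds germs with prescribed curvature and deduces existence and genericity. Part 3 proves the assertion on the Ricci curvature. Borrowed ideas are credited where they are used.\medskip

\noindent{\bf General setting and some general notation.} Let $(\MM,g)$ be a connected, simply connected pseudo-Riemannian manifold of dimension $d$, with Levi-Civita connection $D$ and holonomy group $H$ acting on $E=T_m\MM$. We assume it {\em indecomposable}: the only nondegenerate $H$-stable subspaces are $0$ and $E$. Thus $g$ is flat only if $d=1$. The holonomy of a germ is that of a small enough ball.

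We write $\ee=\End(E)^H$ for the algebra of parallel endomorphism fields, $\nn$ for its radical and $U^*$ for the adjoint of $U$. As in \cite{boubel}, $\sss$ is a $*$-stable semi-simple subalgebra such that $\ee=\sss\oplus\nn$; it contains $\Id$. Such subalgebras exist \cite{taft}, a fact needed only to give the theorem its object. If $A$ is an algebra with involution, $A^\pm=\{U\in A\,;\,U^*=\pm U\}$. Finally,
$$\mI_{p,q}=\diag(I_p,-I_q),\qquad
\mJ_p=\begin{pmatrix}0&-I_p\\I_p&0\end{pmatrix},\qquad
\mL_p=\begin{pmatrix}0&I_p\\I_p&0\end{pmatrix}.$$

\section{The algebra $\sss$ and its involution}

\subsection{The self adjoint elements of $\sss$ form a central field}

\begin{reminder}
A {\em curvature tensor} is a 4-linear form $R(x,y,z,t)=g(R(x,y)z,t)$ which is skew in $(x,y)$ and in $(z,t)$, and whose cyclic sum over $(x,y,z)$ vanishes. Such a form satisfies $R(x,y,z,t)=R(z,t,x,y)$ and is determined by the values $R(x,y,x,y)$. Our sign makes these values nonnegative on the round sphere.
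\end{reminder}

The next identity is also the starting point of \cite{boubel}.

\begin{lem}\label{swap}
If a self adjoint $U$ commutes with all the $R(x,y)$, then $R(x,y)U=R(Ux,y)$.
\end{lem}

\pf The form $R(x,y,Uz,t)=R(x,y,z,Ut)$ is a curvature tensor. So it equals $R(z,t,Ux,y)$, which is $R(Ux,y,z,t)$.\fin

\begin{prop}\label{field}
The form $\tr(UU')$ is nondegenerate on $\sss$, and $\sss^+$ is a central subfield of $\sss$.
\end{prop}

\pf The kernel of the form is an ideal. Its elements have traceless powers, so are nilpotent. As $\sss$ is semi-simple, this ideal is zero.

Any $U\in\sss^+$ is invertible or nilpotent, because $E=\ker U^d\oplus\operatorname{Im}U^d$ is an orthogonal, $H$-stable splitting.

We may assume $d>1$, so that the curvature $R$ is not identically zero. Take $U\in\sss^+$ and $U',U''\in\sss$, and set $Z=[U,U']U''$. At each point $R(x,y)U$ is a curvature endomorphism by Lemma \ref{swap}, so it commutes with $U'$. Hence $R(x,y)Z=0$. Taking adjoints, $R(x,y)Z^*=Z^*R(x,y)=0$. So $Z+Z^*$ is not invertible. It is therefore nilpotent, and $\tr Z=0$. Since $U''$ is arbitrary, $[U,U']=0$.

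Thus $\sss^+$ is central, hence a subalgebra. A central nilpotent element generates a nilpotent ideal, so is zero. All nonzero elements of $\sss^+$ are therefore invertible.\fin

\subsection{The eight types}

\begin{notation}
By Proposition \ref{field}, $\K:=\sss^+$ is $\R$, or is $\R\oplus\R\uJ\simeq\C$ with $\uJ^2=-\Id$. The metric is the real part of a $\K$-bilinear form $g_\K$, namely $g$ or $g-\ii g(\cdot,\uJ\cdot)$. We set $N(U)=U^*U\in\K$ and $\langle U,U'\rangle=\frac1d\tr(U^*U')$. The letters $J$ and $L$, with or without index, stand for skew adjoint elements of square $-\Id$ and $\Id$ respectively: K\"ahler and parak\"ahler structures.
\end{notation}

\begin{te}\label{main} {\bf [Boubel]}

\noindent{\bf (i)} The algebra with involution $\sss$ is one of the eight of Table \ref{t1}.

\noindent{\bf (ii)} Its self adjoint complex structures are $\pm\uJ$ if $\K=\C$, and then $g_\C$ is a holomorphic metric; there are none if $\K=\R$. Its K\"ahler and parak\"ahler structures form the quadrics $N=1$ and $N=-1$ in $\sss^-$, listed in Table \ref{t1}. Moreover $N(U)=\langle U,U\rangle$ if $\K=\R$, and $N(U)=\langle U,U\rangle-\ii\langle U,\uJ U\rangle$ if $\K=\C$.

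\noindent{\bf (iii)} The signature of $g$ and, in a suitable basis, the matrices of $g$ and of the generators of $\sss$ are those of Table \ref{t2}.

\noindent{\bf (iv)} Every type occurs for germs of metrics. It does so in all the signatures of Table \ref{t2}, except precisely for \ty1 with $d=2$ and \tc1 with $d\in\{2,4\}$. Among the germs of a given type, those with holonomy group $\mathrm{SO}^0(g)^\sss$, the commutant of $\sss$ in $\mathrm{SO}^0(g)$, contain a dense open set for the $C^2$ topology.

\noindent{\bf (v)} Metrics of types \ty3, \ty{3'} and \tc3 are Ricci-flat.
\end{te}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|c|c|c|c|}
\hline
&$\K$&$\K$-basis of $\sss^-$&$\sss\simeq$&involution&sign$\langle\cdot,\cdot\rangle$&$N=1$&$N=-1$\\\hline
\ty1&$\R$&none&$\R$&identity&$(1,0)$&$\varnothing$&$\varnothing$\\
\tc1&$\C$&none&$\C$&identity&$(1,1)$&$\varnothing$&$\varnothing$\\
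\ty2&$\R$&$J$&$\C$&conjugation&$(2,0)$&$\pm J$&$\varnothing$\\
\ty{2'}&$\R$&$L$&$\R\oplus\R$&exchange&$(1,1)$&$\varnothing$&$\pm L$\\
\tc2&$\C$&$L$; set $J=\uJ L$&$\C\oplus\C$&exchange&$(2,2)$&$\pm J$&$\pm L$\\
\ty3&$\R$&$J_1,J_2,J_3=J_1J_2$&$\HH$&conjugation&$(4,0)$&2-sphere&$\varnothing$\\
\ty{3'}&$\R$&$L_1,L_2,J=L_2L_1$&$\mathrm M_2(\R)$&adjugate&$(2,2)$&$Q_+$&$Q_-$\\
\tc3&$\C$&$L_1,L_2,J=L_2L_1$&$\mathrm M_2(\C)$&adjugate&$(4,4)$&$Q_+$&$Q_-$\\\hline
\end{tabular}
\caption{\label{t1}\small{\em The eight algebras.} Distinct basis elements anticommute. The isomorphisms send $\uJ$ to the scalar $\ii$, $J$ to $\ii$ in type \ty2, $L$ to $(1,-1)$, $(J_1,J_2,J_3)$ to $(\mathrm i,\mathrm j,\mathrm k)$ and $(L_1,L_2,J)$ to $(\mI_{1,1},\mL_1,\mJ_1)$. The surfaces $Q_\pm=\{\alpha L_1+\beta L_2+\gamma J\,;\,\gamma^2-\alpha^2-\beta^2=\pm1\}$ are hyperboloids, with two sheets and one sheet respectively, if $\K=\R$, and smooth complex quadrics if $\K=\C$.}
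\end{table}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|l|c|}
\hline
&sign$(g)$&matrices&$\mathrm{SO}^0(g)^\sss$\\\hline
\ty1&$(p,q)$&$g=\mI_{p,q}$&$\mathrm{SO}^0(p,q)$\\
\tc1&$(p,p)$&$g=\mI_{p,p}$, $\uJ=\mJ_p$&$\mathrm{SO}(p,\C)$\\
\ty2&$(2p,2q)$&$g=\diag(\mI_{p,q},\mI_{p,q})$, $J=\mJ_{d/2}$&$\mathrm U(p,q)$\\
\ty{2'}&$(p,p)$&$g=\mI_{p,p}$, $L=\mL_p$; or $g=\mL_p$, $L=\mI_{p,p}$&$\mathrm{GL}^0(p,\R)$\\
\tc2&$(2p,2p)$&$g=\mL_{2p}$, $L=\mI_{2p,2p}$, $\uJ=\diag(\mJ_p,-\mJ_p)$&$\mathrm{GL}(p,\C)$\\
\ty3&$(4p,4q)$&$g=\diag(\mI_{p,q},\mI_{p,q},\mI_{p,q},\mI_{p,q})$,&$\mathrm{Sp}(p,q)$\\
&&$J_1=\diag(-\mJ_{d/4},\mJ_{d/4})$, $J_2=\mJ_{d/2}$&\\
\ty{3'}&$(2p,2p)$&$g=\mI_{2p,2p}$, $L_1=\mL_{2p}$, $J=\diag(-\mJ_p,\mJ_p)$&$\mathrm{Sp}(2p,\R)$\\
\tc3&$(4p,4p)$&$g=\diag(\mI_{2p,2p},-\mI_{2p,2p})$, $\uJ=\diag(\mJ_{2p},\mJ_{2p})$,&$\mathrm{Sp}(2p,\C)$\\
&&$L_1=\mL_{4p}$, $J=\diag(\mJ_p,\mJ_p,-\mJ_p,-\mJ_p)$&\\\hline
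\end{tabular}
\caption{\label{t2}\small{\em Normal forms and generic holonomy groups.} Here $p,q\geqslant0$ and $d\geqslant1$.}
\end{table}

\begin{rem}
As in \cite{boubel}, 2.4 and 2.11, the $C^2$ topology on germs at $0\in\R^d$ is that of their 2-jets: these are close exactly when the germs are $C^2$-close on a small enough ball. The exact range of dimensions in {\bf (iv)} is a small addition to the original statement.
\end{rem}

The proof of {\bf (i)} now follows the classical proof of Frobenius' theorem on real division algebras. For general rings whose symmetric elements are invertible or nilpotent, or are central, see \cite{osborn,lim}; we do not use these works.\medskip

\noindent{\bf Proof of (i).} On $\sss^-$, $UU'+U'U$ is a $\K$-valued symmetric bilinear form. It is nondegenerate, because the trace form is, and because $\sss^+\sss^-\subset\sss^-$ is traceless. So $\sss^-$ has a $\K$-basis of anticommuting elements $U_1,\ldots,U_r$ with $U_i^2=\pm\Id$. If $\K=\C$ we may choose the signs.

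Suppose $r\geqslant2$. Then $U_1U_2$ is skew adjoint, invertible, and anticommutes with $U_1$ and $U_2$, so $r\geqslant3$. For $i\geqslant3$, $U_i$ commutes with $U_1U_2$, so $U_1U_2U_i$ is self adjoint and $U_i\in\K U_1U_2$. Hence $r=3$, and we may take $U_3=U_1U_2$, whose square is $-U_1^2U_2^2$.

Thus $r\in\{0,1,3\}$. Over $\C$ this gives \tc1, \tc2 and \tc3. Over $\R$, $r=0$ gives \ty1 and $r=1$ gives \ty2 or \ty{2'}. For $r=3$, either none or two of the squares are $+\Id$, which gives \ty3 or \ty{3'}.\fin

\noindent{\bf Proof of (ii).} On $\sss^-$ we have $U^2=-N(U)$, whence the quadrics. The formulas for $N$ follow from $\tr\uJ=0$. The $\K$-basis $(\Id,U_1,\ldots,U_r)$ is $N$-orthogonal, and $\langle\cdot,\cdot\rangle$ is the real part of $N$, whence its signatures. Being parallel, all these structures are integrable. In holomorphic coordinates for $\uJ$, the field $D_{\bar\partial_j}\partial_i=D_{\partial_i}\bar\partial_j$ is of both types $(1,0)$ and $(0,1)$. So it vanishes, and $g_\C$ is holomorphic.\fin

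\noindent{\bf Proof of (iii).} Call {\em model} a triple $(E,g,A)$, where one of the eight algebras $A$ acts unitally on a pseudo-Euclidean space $E\neq0$, its involution being the adjunction. We keep the notation $\K$, $N$, $g_\K$. We have $g_\K(Ux,Ux)=N(U)g_\K(x,x)$, and $N$ is nondegenerate. So a vector that is not $g_\K$-isotropic generates a free nondegenerate submodule, whose orthogonal is a submodule. By induction,
\begin{equation}\label{normal}
E\simeq A^n,\qquad U\cdot(x_i)_i=(x_iU^*)_i,\qquad g_\K(x,x)=\sum_i\varepsilon_iN(x_i),\quad\varepsilon_i=\pm1.
\end{equation}
In types \ty1, \ty2 and \ty3, $N$ is positive and the signature of $g$ counts the signs $\varepsilon_i$. In the other types some element, $\uJ$ or an $L$, has $N=-1$. Then all the $\varepsilon_i$ can be taken equal to $1$, and $g$ is neutral. So the signatures of the models are those of Table \ref{t2}, and a model is determined by its type and signature. Any matrices with the right relations, adjoints and signature are therefore a normal form. This applies to those of the table, which are taken from \cite{boubel}.\fin

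\begin{rem}\label{connected}
By (\ref{normal}), the commutant of $A$ in $\mathrm O(g)$ is the unitary group of the form $\sum\varepsilon_ix_i^*y_i$ on $A^n$. It is the connected group of Table \ref{t2}, except in types \ty1, \tc1 and \ty{2'}, where it is $\mathrm O(p,q)$, $\mathrm O(p,\C)$ and $\mathrm{GL}(p,\R)$. In the last two cases, the second component contains $\diag(-1,1,\ldots,1)$. This map is $-\Id$ on a plane of signature $(1,1)$ and $\Id$ on its orthogonal, so it is not in $\mathrm{SO}^0(g)$. Hence $\mathrm{SO}^0(g)^A$ is always the connected group of the table. We call $\cc$ its Lie algebra.
\end{rem}

\section{Germs of metrics of each type, with prescribed curvature}

Fix a model $(E,g,A)$. Let $\RR$ be the space of curvature tensors on $E$ such that all the $R(x,y)$ lie in $\cc$. Assertion {\bf (iv)} will follow quickly from the next result.

\begin{prop}\label{real}
For each $R\in\RR$ there is a real analytic germ of metric, with a parallel action of $A$, which induces the model $(E,g,A)$ at the origin and has curvature $R$ there.
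\end{prop}

\subsection{The complexified models}

\begin{notation}\label{cx}
A superscript $c$ means $\otimes_\K\C$; it changes nothing if $\K=\C$. On $E^c$ we write $g$ for the $\C$-bilinear extension of $g_\K$. If $\K=\C$, Lemma \ref{swap} shows that $R(x,y)z$ is $\C$-trilinear for $R\in\RR$. So in all cases $\RR^c$ is the space of complex curvature tensors on $E^c$ with values in $\cc^c$. We identify $B\in\cc^c$ with the 2-form $g(B\cdot,\cdot)$. By (\ref{normal}), three cases remain.\smallskip

{\bf (I)} $A^c=\C$. Then $\cc^c=\mathfrak{so}(n,\C)$ consists of all 2-forms.\smallskip

{\bf (II)} $A^c=\C\oplus\C L$. Then $E^c=E^+\oplus E^-$, the sum of the isotropic eigenspaces of $L$. The algebra $\cc^c=\mathfrak{gl}(E^+)$ consists of the 2-forms that vanish on $E^+$ and on $E^-$.\smallskip

{\bf (III)} $A^c=\mathrm M_2(\C)$. Give $V=(\C^2)^n$ the symplectic form $\omega=\bigoplus\varepsilon_i\det$. Then $E^c=\Hom(\C^2,V)$. We write $x=(a,b)$ when $x(1,\zeta)=a+\zeta b$, so that
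$$g(x,x)=\omega(a,b),\qquad U\cdot x=x\circ U^*.$$
The forms $g(U\cdot,\cdot)$, with $U\in A^c$ traceless, have the same span as the forms
$$\omega_s(x,x')=\omega(x(s),x'(s)),\qquad s\in\C^2.$$
The algebra $\cc^c=\mathfrak{sp}(V)$ consists of the forms $q(a,b')-q(a',b)$ with $q$ symmetric bilinear on $V$. It is spanned by the forms
$$\beta_e=\omega(e,\dd a)\wedge\omega(e,\dd b),\qquad e\in V.$$
If $\K=\R$, $A$ is the commutant of an antilinear map $\tau$ of $\C^2$: $\tau(z,w)=(-\bar w,\bar z)$ in type \ty3, and $\tau(z,w)=(\bar z,\bar w)$ in type \ty{3'}. Let $\tau$ act diagonally on $V$. It carries $\det$ and $\omega$ to their conjugates, and $E$ is the fixed space of $\sigma:x\mapsto\tau\circ x\circ\tau^{-1}$.
\end{notation}

The following lemma is the classical description of hyperk\"ahler curvature by a quartic form, see e.g.\@ \cite{ac}.

\begin{lem}\label{quartic}
In case {\bf (III)}, each $R\in\RR^c$ is a finite sum $\sum_j\beta_{e_j}\otimes\beta_{e_j}$.
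\end{lem}

\pf By pair symmetry $R\in\cc^c\otimes\cc^c$. So $R$ is determined by
$$Q(a,b,a',b')=R\bigl((a,0),(0,b),(a',0),(0,b')\bigr),$$
which is symmetric in $(a,b)$ and in $(a',b')$. As $R((a,0),(a',0))=0$, the Bianchi identity makes it symmetric in $(a,a')$, hence totally symmetric. By polarisation, fourth powers span the symmetric 4-tensors, and over $\C$ coefficients can be absorbed. So $Q=\sum_j\omega(e_j,\cdot)^{\otimes4}$, which is also the form $Q$ of $\sum_j\beta_{e_j}\otimes\beta_{e_j}$.\fin

\subsection{Construction of the germs}

\begin{reminder}
If $\hat g=g+h+O(|x|^3)$, with $g$ constant and $h$ quadratic in $x$, the curvature of $\hat g$ at $0$ is given by
\begin{equation}\label{curv}
\hat R(X,Y,X,Y)=\partial_X\partial_Yh(X,Y)-\tfrac12\partial_X^2h(Y,Y)-\tfrac12\partial_Y^2h(X,X).
\end{equation}
In particular, if $\lambda,\mu$ are linear forms, $h=-\lambda(x)^2\mu\otimes\mu$ gives $\hat R=(\lambda\wedge\mu)\otimes(\lambda\wedge\mu)$. In normal coordinates, any metric has $h=-\frac13\hat R(x,\cdot,x,\cdot)$.
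\end{reminder}

We also need the standard criterion for a metric to be (para)k\"ahler. Our use of it in case {\bf (III)} is Hitchin's (\cite{hitchin}, Lemma 6.8).

\begin{lem}\label{parallel}
Let $g$ be a holomorphic metric and $L$ a holomorphic skew adjoint field with $L^2=\Id$. If its eigenbundles $E^\pm$ are involutive and $g(L\cdot,\cdot)$ is closed, then $DL=0$.
\end{lem}

\pf The tensor $\alpha(X,Y,Z)=g((D_XL)Y,Z)$ is skew in $(Y,Z)$, and its cyclic sum vanishes by closedness. For a section $Y$ of $E^+$ it equals $g(D_XY,Z+LZ)$. So it is zero when $Y$ and $Z$ lie in opposite eigenbundles. Take $Y,Z$ in $E^+$. If $X\in E^-$, the cyclic sum reduces to $\alpha(X,Y,Z)=0$. On $(E^+)^3$, $\alpha$ is symmetric in $(X,Y)$ by involutivity and skew in $(Y,Z)$, hence zero. Replacing $L$ by $-L$ gives the remaining components.\fin

The construction in case {\bf (III)} is of twistor type \cite{penrose,hklr}, and yields the metric in Pleba\'nski's second form \cite{plebanski}. Claims 1 and 2 below are a rational version of the Hamiltonian $\bar\partial$-dressing of Bogdanov and Konopelchenko \cite{bk}. Data supported at finitely many points, with residues along the two coordinate axes of $\C^2$, appear in \cite{bogdanov}, \S7. What we add is to take the directions of the residues from Lemma \ref{quartic}, which prescribes the curvature, and to pair the poles so as to reach every real form. No result of these works is assumed.\medskip

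\noindent{\bf Proof of Proposition \ref{real}.} We build a holomorphic germ $\hat g$ on $E^c$, with a parallel action of $A^c$ and curvature $R$ at $0$. If $\K=\C$, its real part has the same connection, and we are done. If $\K=\R$, we restrict it to a real form.\medskip

{\bf (I)} Take $\hat g=g-\frac13R(x,\cdot,x,\cdot)$. It has curvature $R$ by (\ref{curv}), and is real on $E$ if $\K=\R$.\medskip

{\bf (II)} This case is known too, see \cite{bgm}. Keep $L$ constant and take
$$\hat g_x(X,X)=g(X,X)+2R(x^+,x^-,X^+,X^-).$$
By the Bianchi identity, $R(x^+,x^-,X^+,X^-)$ is symmetric in $(x^+,X^+)$ and in $(x^-,X^-)$. These symmetries say that $\hat g(L\cdot,\cdot)$ is closed, so $L$ is parallel by Lemma \ref{parallel}. They also show that an element of $\RR^c$ is determined by its values $R(X,Y,X,Y)$ with $X\in E^+$ and $Y\in E^-$. By (\ref{curv}), $\hat R$ and $R$ agree there. If $\K=\R$, conjugation preserves or exchanges $E^+$ and $E^-$, so $\hat g$ is real on $E$.\medskip

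{\bf (III)} Write $R=\sum_j\beta_{e_j}\otimes\beta_{e_j}$ with $e_j\neq0$, and choose distinct complex numbers $\zeta_j$. Let $\WW$ be the vector space, with coordinates $(a,b,r)$, of the $V$-valued rational functions
$$v(\zeta)=a+\zeta b+\sum_j\frac{r_je_j}{\zeta-\zeta_j}.$$
As $\omega(e_j,e_j)=0$, the function $\omega(e_j,v(\zeta))$ is regular at $\zeta_j$. Its value there is a linear form $y_j$ on $\WW$. Define $\NN\subset\WW$ by the equations
\begin{equation}\label{cubic}
3r_j=y_j^3\quad\text{for all }j.
\end{equation}
By the implicit function theorem, $\NN$ is near $0$ a graph over $E^c=\{r=0\}$, with
\begin{equation}\label{jet}
r_j=\tfrac13\,\omega(e_j,a+\zeta_jb)^3+O(|x|^5).
\end{equation}
We use $x=(a,b)$ as coordinates on $\NN$, and set
$$C=\frac{\partial}{\partial a}\sum_jr_je_j\in\End(V),\qquad\Theta=(\dd a-C\,\dd b,\ \dd b).$$
At each point $\Theta$ is an isomorphism $T_v\NN\to E^c$, and at $0$ it is the identity. Pull back $g$ and the action of $A^c$ by $\Theta$. By (\ref{jet}) the resulting metric is, as a quadratic form,
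$$\hat g=\omega(\dd a-C\,\dd b,\dd b)=g-\sum_j\omega(e_j,a+\zeta_jb)^2\,\omega(e_j,\dd b)^2+O(|x|^4).$$
By (\ref{curv}), its curvature at $0$ is $\sum_j\beta_{e_j}\otimes\beta_{e_j}=R$. It remains to show that the action is parallel, and to find a real form. Note that tangent vectors to $\NN$ are elements of $\WW$.

\claim1 For $\xi,\eta\in T_v\NN$, the function $\omega(\xi(\zeta),\eta(\zeta))$ is a polynomial in $\zeta$.

\cpf It has no double pole at $\zeta_j$, since $\omega(e_j,e_j)=0$. Its residue there is $(\dd r_j\wedge\dd y_j)(\xi,\eta)$, which vanishes by (\ref{cubic}).

\claim2 For $s=(1,\zeta)$ we have $\omega(\xi(\zeta),\eta(\zeta))=(\Theta^*\omega_s)(\xi,\eta)$.

\cpf Fix $v\in\NN$. As $\zeta\to\infty$,
$$F:=\frac{\partial v(\zeta)}{\partial a}=\Id+\frac C\zeta+O(\zeta^{-2}),\qquad
P:=F^{-1}\frac{\partial v(\zeta)}{\partial b}=\zeta\Id-C+O(\zeta^{-1}).$$
Take $u,w\in V$. By Claim 1, $\omega(Fu,Fw)$ is a polynomial. It tends to $\omega(u,w)$, so $F$ is symplectic. By Claim 1 again, $\omega(u,Pw)=\omega(Fu,FPw)$ is a polynomial, so $P=\zeta\Id-C$ exactly. Hence $\dd v(\zeta)=F(\dd a-C\,\dd b+\zeta\,\dd b)$ with $F$ symplectic, which is the claim.\medskip

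So for $\zeta$ not a pole, $\Theta^*\omega_s$ is the pull-back of $\omega$ by the map $v\mapsto v(\zeta)$, and is closed. By linearity, $\hat g(U\cdot,\cdot)$ is closed for every traceless $U\in A^c$. If moreover $U^2=\Id$, its eigenbundles are the kernels of the forms $\Theta^*\omega_s$, where $s$ is an eigenvector of $U$. These forms are closed, so their kernels are involutive, and $U$ is parallel by Lemma \ref{parallel}. Such elements generate $A^c$. This settles the case $\K=\C$.

\claim3 If $\K=\R$, the $e_j$ and $\zeta_j$ can be chosen so that $\sigma$ extends to an antilinear involution of $\WW$ which preserves $\NN$, carries $\hat g$ to its conjugate and commutes with the action of $A$ on $T\NN$.

\cpf The identity
$$\beta_e(x,x')\det(s,s')=\omega(e,x(s))\,\omega(e,x'(s'))-\omega(e,x'(s))\,\omega(e,x(s'))$$
gives $\beta_{\tau e}(\sigma x,\sigma x')=\overline{\beta_e(x,x')}$. As $R$ is real, we may apply Lemma \ref{quartic} to $R/2$ and add the conjugate sum. The $e_j$ then come in pairs $e,\tau e$. Set $s_j=(1,\zeta_j)$, and give each pair two lines $\C s,\C\tau s$ with $s$ generic. Then the $\zeta_j$ are finite and distinct, and $\tau$ permutes the data $(\C s_j,\pm e_j)$.

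View each $v\in\WW$ as a rational map $\C^2\to V$, homogeneous of degree 1, with $v(1,\zeta)=v(\zeta)$. Then $\WW$ is the space of all such maps with at most simple poles, located on the lines $\C s_j$, and with residues in $\C e_j$. So $\sigma v=\tau\circ v\circ\tau^{-1}$ defines an antilinear involution of $\WW$. Equation (\ref{cubic}) reads
$$3\,\bigl[\det(s_j,s)\,v(s)\bigr]_{s=s_j}=\bigl[\omega(e_j,v(s))\bigr]_{s=s_j}^3\,e_j.$$
Both sides have degree 3 in $s_j$ and are even in $e_j$, so the equation only depends on $(\C s_j,\pm e_j)$. Applying $\tau$ to it gives the equation of $(\C\tau s_j,\pm\tau e_j)$ for $\sigma v$. Hence $\sigma$ preserves $\NN$.

By Claim 2 and the relation $(\sigma\xi)(\tau s)=\tau(\xi(s))$, the coframes $\Theta$ and $\sigma\circ\Theta\circ\sigma$ pull each $\omega_s$ back to the same form. So they differ, at each point, by an automorphism of $E^c$ that preserves $g(U\cdot,\cdot)$ for all traceless $U$. This automorphism commutes with the ratios $U^{-1}U'$ of these forms, which generate $A^c$; hence it also preserves $g$. The two coframes thus define the same metric and the same action, which is the claim.\medskip

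The fixed set of $\sigma$ in $\NN$ is a real analytic submanifold, tangent to $E$ at $0$, whose complexification is $\NN$. By Claim 3, $\hat g$ and the action of $A$ restrict to it. Its connection and curvature are the restrictions of those of $\hat g$.\fin

\subsection{Existence and generic holonomy}

To deduce the holonomy from one curvature tensor of maximal rank is a standard device, see e.g.\@ \cite{bt,bryant87}.

\begin{lem}\label{onto}
The set $\RR^\circ$ of the $R\in\RR$ whose values $R(x,y)$ span $\cc$ is dense in $\RR$.
\end{lem}

\pf In each case of Notation \ref{cx}, $\cc^c$ has a basis of decomposable 2-forms $\beta_j$. As $\beta_j\wedge\beta_j=0$, the tensor $\sum\beta_j\otimes\beta_j$ satisfies the Bianchi identity. It lies in $\RR^c$, and its values span $\cc^c$. So some maximal minor of $R:\Lambda^2E^c\to\cc^c$ is a nonzero polynomial on $\RR^c$. Such a polynomial is nonzero on a dense subset of $\RR$.\fin

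\begin{lem}\label{bicom}
Exclude type \ty1 with $n=2$ and type \tc1 with $n\leqslant2$. Then the commutant of $\cc$ in $\End_\R(E)$ is $A$.
\end{lem}

\pf The commutant contains $A$, so we compare dimensions. The $\cc^c$-module $E^c$ is simple in case {\bf (I)}, a sum of two non-isomorphic simple modules in case {\bf (II)}, and $V\oplus V$ in case {\bf (III)}. Its commutant has dimension $1$, $2$ or $4$, which is $\dim_\K A$. This settles $\K=\R$. If $\K=\C$, then $\cc\otimes_\R\C=\cc\oplus\overline\cc$ acts on $E\otimes_\R\C=E\oplus\overline E$. Each factor kills one summand and has no nonzero invariant vector in the other. So no nonzero equivariant map joins the summands, and the dimension doubles, as required.\fin

\noindent{\bf Proof of Theorem \ref{main} (iv).} The cases excluded in Lemma \ref{bicom} do not occur. In type \tc1 with $n=1$ we have $\cc=0$, so $g$ would be flat with $d=2$. If $\sss=\K$ and $n=2$, then $\cc=\K B$ with $B$ invertible and skew adjoint. So $B$ would lie in $\ee=\K\oplus\nn$, whose skew adjoint elements are nilpotent.

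Take any other model, and $R\in\RR^\circ$. The holonomy algebra of the germ of Proposition \ref{real} lies in $\cc$ and contains the $R(x,y)$, so it is $\cc$. By Lemma \ref{bicom}, $\ee=A$. The germ is indecomposable, since the field $A^+$ contains no projection other than $0$ and $\Id$. So it has the required type.

Let $\GG$ be the set of germs at $0\in\R^d$ of the given type and signature. Let $\GG^\circ$ consist of those whose curvature at $0$ has the largest possible rank, $\dim_\R\cc$. It is open in $\GG$, as the curvature depends continuously on the 2-jet. Its elements have holonomy algebra $\cc$, hence holonomy group $\mathrm{SO}^0(g)^\sss$ by Remark \ref{connected}.

Finally take $g\in\GG$, with its model and its curvature $R\in\RR$ at $0$. Choose $R_k\in\RR^\circ$ tending to $R$, and realise $R_k$ by a germ $g_k$, written in normal coordinates. The 2-jet $g_{|0}-\frac13R_k(x,\cdot,x,\cdot)$ of $g_k$ tends to that of $\exp_g^*g$. So the germs $(\exp_g)_*g_k$, which lie in $\GG^\circ$, tend to $g$.\fin

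\section{The Ricci curvature}

\noindent{\bf Proof of Theorem \ref{main} (v).} At each point, Lemma \ref{quartic} writes the curvature as a sum of tensors $\beta_e\otimes\beta_e$. The two factors of $\beta_e$ are $g$-dual to multiples of $(0,e)$ and $(e,0)$, and these vectors span a totally isotropic plane. So every contraction of $\beta_e\otimes\beta_e$ vanishes, and the complex Ricci tensor is zero. The real one is its restriction to $E$ if $\K=\R$, and twice its real part if $\K=\C$.\fin

\end{document}
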